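\documentclass[letterpaper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\calclayout

\title[Cubic twists of Mordell curves via descent]{Integral points on cubic twists of Mordell curves via descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Let $k$ be a non-square integer. We give a short proof of Chan's theorem that the curve $E_B:y^2=x^3+kB^2$ has an integral point for only $O_k(N(\log\log N/\log N)^{\frac12})$ positive integers $B\leq N$. The same argument bounds the average number of integral points over all $B$, cube-free or not. The proof sorts the points by the class of $y+B\sqrt{k}$ modulo cubes.
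\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a non-zero integer. The cubic twists of the Mordell curve $y^2=x^3+k$ are the elliptic curves
\[E_B:y^2=x^3+kB^2,\qquad B=1,2,3,\dots.\]
Write $E_B(\ZZ)$ for the set of solutions $(x,y)\in\ZZ^2$ of this equation. If $k$ is a square, this set always contains $(0,\pm B\sqrt{k})$. For every other $k$, Chan proved that it is almost always empty. Our purpose is to give a simpler proof of her result.

\begin{theorem}[{Chan~\cite[Theorem~1.1]{Chan}}]\label{theorem:curves}
If the integer $k$ is not a square, then for $N\geq 3$,
\[\#\{1\leq B\leq N:E_B(\ZZ)\neq\varnothing\}\ll_k N\left(\frac{\log\log N}{\log N}\right)^{\frac12}.\]
\end{theorem}

One can also count the points themselves. Alpoge~\cite{Alpoge} bounded their average number over all elliptic curves ordered by height, and families of quadratic twists have been studied by Browning and Chan~\cite{BrowningChan} and by Choi~\cite{Choi}. For the curves $E_B$, a bounded average over cube-free $B$ is obtained in~\cite[Theorem~1.2]{Chan}. Our proof of Theorem~\ref{theorem:curves} recovers this on the way, with no condition on $B$.

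\begin{theorem}\label{theorem:points}
If the integer $k$ is not a square, then for $N\geq 1$,
\[\sum_{1\leq B\leq N}\#E_B(\ZZ)\ll_k N.\]
\end{theorem}

The only earlier proof of Theorem~\ref{theorem:curves} that we know is the one in~\cite{Chan}. It attaches a binary cubic form to each point by Mordell's correspondence, lowers the discriminant of that form, and checks that the point can still be recovered. The resulting forms are then counted using reduction theory and the syzygy between their seminvariants. Separate estimates are needed for an infinite family of reducible forms, and for those $B$ with a large cube-full part.

We replace all of these steps by removing the largest cube from the ideal generated by $y+B\sqrt{k}$ in the fixed field $\QQ(\sqrt{k})$. What remains is $n\fb$, where $\fb$ is an ideal of norm $n$ and $n\mid 2B$. Each $\fb$ gives a bounded number of cubic Thue inequalities, so counting forms amounts to counting ideals. Only one of the forms is reducible, namely $v(3u^2+kv^2)$.

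This factorisation is classical. It is the first step of descent by $3$-isogeny, as presented by Cohen and Pazuki~\cite[Section~4]{CohenPazuki}, and it underlies the traditional treatment of a single Mordell equation~\cite[Chapter~26]{Mordell}. Our contribution is to use it to count integral points across the family. From~\cite{Chan} we keep two ideas: applying Thunder's uniform bound for Thue inequalities to each form, and obtaining the logarithmic saving from the primes that are inert in $\QQ(\sqrt{k})$. Thunder's bound is our only input beyond textbook number theory. In particular, we do not need the results of Evertse and Landau that are also used in~\cite{Chan}.

Theorem~\ref{theorem:curves} has an application to discriminants. The number of elliptic curves over $\QQ$ with minimal discriminant at most $X$ in absolute value is not known to be $o(X)$, although Chan and Koymans~\cite{ChanKoymans} obtain an asymptotic formula under the $abc$ conjecture. Within a square class, one can apply Theorem~\ref{theorem:curves} to the relation $c_6^2=c_4^3-1728\Delta$, with $-1728k$ in place of $k$.

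\begin{corollary}[Chan~\cite{Chan}]
Let $k$ be an integer such that $-3k$ is not a square, and let $N\geq3$. Then $kB^2$ is the discriminant of an integral Weierstrass equation for only $O_k(N(\log\log N/\log N)^{\frac12})$ positive integers $B\leq N$.
\end{corollary}

\section{Binary cubic forms}
\subsection{Irreducible forms}
We quote the following result of Thunder~\cite{ThunderCubic}. It is also the case of binary cubic forms in~\cite[Theorem~2]{ThunderDecomposable}.

\begin{proposition}[Thunder]\label{prop:Thunder}
Let $F\in\ZZ[u,v]$ be a cubic form that is irreducible over $\QQ$, and let $M\geq 1$. Then $\lvert F(u,v)\rvert\leq M$ has $O(M^{\frac23})$ solutions $(u,v)\in\ZZ^2$, where the implied constant is absolute.
\end{proposition}

\subsection{A reducible form}
For the one reducible form that we will meet, the same bound is elementary.

\begin{lemma}\label{lemma:reducible}
Let $k\neq0$ be an integer and let $M\geq1$. Then
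\[0<\lvert v(3u^2+kv^2)\rvert\leq M\]
has $O_k(M^{\frac23})$ solutions $(u,v)\in\ZZ^2$.
\end{lemma}
\begin{proof}
A solution with $\gcd(u,v)=g$ is $g$ times a coprime solution with $M/g^3$ in place of $M$. Since $\sum g^{-2}$ converges, it suffices to count coprime solutions. Consider those with $V\leq\lvert v\rvert<2V$, where $1\leq V\leq M$ is a power of $2$.

Given $v$, the square $u^2$ lies in an interval of length $M/V$, which leaves $O((M/V)^{\frac12})$ choices of $u$. Hence there are $O((MV)^{\frac12})$ solutions.

For a second bound, take $\theta\in\mathbb{C}$ with $\theta^2=-k/3$. Then
\[\left\lvert\frac uv-\theta\right\rvert\cdot\left\lvert\frac uv+\theta\right\rvert\leq\frac{M}{V^3}.\]
The larger factor is at least $\lvert\theta\rvert$, so $u/v$ lies in one of two intervals of length $O_k(M/V^3)$. Distinct fractions $u/v$ are at least $1/(4V^2)$ apart, so there are $O_k(M/V)$ coprime solutions.

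Sum the first bound over $V\leq M^{\frac13}$ and the second over $V>M^{\frac13}$.
\end{proof}

\section{Removing cubes}
From now on $k$ is not a square. If $k=k_0f^2$ with $f\geq 1$, then $(k,B)$ and $(k_0,fB)$ define the same curve. On replacing $N$ by $fN$, we may therefore assume in both theorems that $k$ is squarefree.

Let $K=\QQ(\sqrt{k})$, let $\OO\subseteq\frac12\ZZ[\sqrt{k}]$ be its ring of integers, and write $\Nm$ for the norm of an element or an ideal. The $\QQ$-linear map
\[\ell:K\to\QQ,\qquad \ell(r+s\sqrt{k})\coloneqq 2s,\]
has kernel $\QQ$ and sends $\OO$ into $\ZZ$.

To a point $(x,y)\in E_B(\ZZ)$ we attach the non-zero element
\[\alpha\coloneqq y+B\sqrt{k}\in\OO,\qquad\text{for which}\qquad\Nm\alpha=x^3,\quad\ell(\alpha)=2B.\]
It determines $x$, $y$ and $B$. Let $\cA$ be the set of all $\alpha$ that arise from $1\leq B\leq N$. For $\alpha\in\cA$ there is a unique factorisation into integral ideals
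\[\alpha\OO=\fa\fc^3,\qquad\fa\text{ cube-free},\]
and $\fa$ depends only on the class of $\alpha$ in $K^\times/(K^\times)^3$, which we call its \emph{cube class}.

\begin{lemma}\label{lemma:factor}
We have $\fa=n\fb$, where $\fb$ is an integral ideal and $n=\Nm\fb$. The integer $n$ divides $2B$ and has no prime factor that is inert in $K$. The elements of $\cA$ with a given $\fb$ lie in $O_k(1)$ cube classes.
\end{lemma}
\begin{proof}
As $\Nm\alpha$ is a cube, so is $\Nm\fa$. If a prime $p$ is inert or ramified, the part of $\fa$ above $p$ is $\fp^e$ with $0\leq e\leq2$. Its norm $p^{2e}$ or $p^e$ is a cube, so $e=0$. If $p\OO=\fp\bar\fp$ splits, the part above $p$ is $\fp^e\bar\fp^{e'}$ with $0\leq e,e'\leq2$ and $3\mid e+e'$, so it is $\OO$, $p\fp$ or $p\bar\fp$. Taking the product over $p$ gives $\fa=n\fb$, where $n=\Nm\fb$ is a product of split primes. Since $\alpha/n\in\OO$, we have $2B/n=\ell(\alpha/n)\in\ZZ$.

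If two elements of $\cA$ have the same $\fb$, and their ideals $\fc$ lie in the same ideal class, then their quotient is a unit times a cube. The last claim follows because the class group and $\OO^\times/(\OO^\times)^3$ are finite.
\end{proof}

We denote the integer $n$ by $n(\alpha)$. Since $n^3=\Nm\fa$, it is constant on each cube class.

\begin{lemma}\label{lemma:class}
Let $\alpha_0\in\cA$ and $n=n(\alpha_0)$. The cube class of $\alpha_0$ contains $O_k((N/n)^{\frac23})$ elements of $\cA$.
\end{lemma}
\begin{proof}
Suppose first that $\alpha_0$ is a cube in $K$, so that $n=1$. Every $\alpha\in\cA$ in its class is then the cube of an algebraic integer $\frac12(u+v\sqrt{k})$ with $u,v\in\ZZ$. This gives $8B=v(3u^2+kv^2)$, and we apply Lemma~\ref{lemma:reducible} with $M=8N$.

Now suppose that $\alpha_0$ is not a cube. Write $\alpha_0\OO=n\fb\fc_0^3$, choose a $\ZZ$-basis $\omega_1,\omega_2$ of $\fc_0^{-1}$, and define the binary cubic form
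\[F(u,v)\coloneqq\ell\left(\frac{\alpha_0}{n}(u\omega_1+v\omega_2)^3\right).\]
Its coefficients are integers, because $n^{-1}\alpha_0\fc_0^{-3}=\fb\subseteq\OO$.

If $F$ had a non-trivial rational zero, then $r=\alpha_0\gamma^3$ would be rational for some $\gamma\in K^\times$. Taking norms shows that $r^2$ would be a cube. Then $r=r^3/r^2$ would be a cube, and so would $\alpha_0$. Hence $F$ has no such zero, and is irreducible over $\QQ$.

Finally, let $\alpha=\alpha_0\gamma^3\in\cA$ with $\gamma\in K^\times$. Then $\alpha\OO=n\fb\fc^3$ with $\fc$ integral, so $\gamma\OO=\fc\fc_0^{-1}\subseteq\fc_0^{-1}$. Thus $\gamma=u\omega_1+v\omega_2$ with $u,v\in\ZZ$, and
\[1\leq F(u,v)=\frac{2B}{n}\leq\frac{2N}{n}.\]
Since $(u,v)$ determines $\alpha$, the bound follows from Proposition~\ref{prop:Thunder}.
\end{proof}

\section{Counting integral points}
\subsection{Proof of Theorem~\ref{theorem:points}}
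For $L\geq1$, the ring $\OO$ has $O_k(L)$ ideals of norm at most $L$. Lemma~\ref{lemma:factor}, Lemma~\ref{lemma:class} and partial summation therefore give
\begin{equation}\label{eq:count}
\#\{\alpha\in\cA:n(\alpha)\leq L\}\ll_k\sum_{\Nm\fb\leq L}\left(\frac{N}{\Nm\fb}\right)^{\frac23}\ll_k N^{\frac23}L^{\frac13}.
\end{equation}
As $n(\alpha)\mid 2B$, the choice $L=2N$ counts all of $\cA$, so $\#\cA\ll_k N$.\qed

\subsection{Proof of Theorem~\ref{theorem:curves}}
We will gain from~\eqref{eq:count} whenever $B$ has a large inert prime factor. The remaining $B$ are covered by a standard sieve bound, whose usual proof we include (compare~\cite[Theorem~2.14]{MV}).

\begin{lemma}\label{lemma:sieve}
Let $2\leq T\leq N$, and let $S$ be the set of positive integers $B\leq N$ with no inert prime factor greater than $T$. Then
\[\#S\ll_k N\left(\frac{\log T}{\log N}\right)^{\frac12}.\]
\end{lemma}
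\begin{proof}
For each $B\in S$ we have
\[\log N=\log\frac NB+\log B\leq\frac NB+\sum_{dm=B}\Lambda(d),\]
where $\Lambda$ is the von Mangoldt function. Sum this over $B\in S$. Since $S$ is closed under taking divisors, Chebyshev's bound $\sum_{d\leq t}\Lambda(d)\ll t$ yields
\[\#S\cdot\log N\ll N\sum_{m\in S}\frac1m\leq N\prod_{p\leq N}\left(1-\frac1p\right)^{-1}\prod_{\substack{T<p\leq N\\ p\text{ inert}}}\left(1-\frac1p\right).\]
The first product is $O(\log N)$ by Mertens' theorem. The inert primes are those in half of the reduced residue classes modulo the discriminant of $K$, so Mertens' theorem in arithmetic progressions~\cite[Corollary~4.12]{MV} gives
\[\sum_{\substack{p\leq t\\ p\text{ inert}}}\frac1p=\frac12\log\log t+O_k(1)\qquad(t\geq2).\]
Hence the second product is $O_k((\log T/\log N)^{\frac12})$.
\end{proof}

We may assume that $N$ is large. Take $T=(\log N)^{\frac32}$. By Lemma~\ref{lemma:sieve}, the number of $B\leq N$ with no inert prime factor greater than $T$ is
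\[\ll_k N\left(\frac{\log\log N}{\log N}\right)^{\frac12}.\]
Suppose instead that $B\leq N$ has an inert prime factor $p>T$, and that $\alpha$ comes from a point of $E_B(\ZZ)$. By Lemma~\ref{lemma:factor}, the integer $n(\alpha)$ divides $2B$ and is coprime to $p$, so $n(\alpha)\leq 2N/T$. By~\eqref{eq:count}, the number of such $\alpha$, and hence of such $B$, is
\[\ll_k NT^{-\frac13}=N(\log N)^{-\frac12}.\]
Adding the two bounds proves Theorem~\ref{theorem:curves}.\qed

\end{document}
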